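# Asymptotic Optimality of RZF in Large Multi-Cell Networks over Double Scattering Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-system analyses of regularized zero-forcing (RZF) give achievable rates. They do not say how much is lost against codes that align, split or decode interference. This paper shows that the loss per user vanishes in a network with many cells. We find the limiting sum capacity per user of the multi-cell downlink over double scattering channels, when each base station knows its own outgoing channels and its number of antennas is proportional to the number of users in the network. Weighted RZF with power control and time sharing achieves this limit at every SNR, and the converse covers all codes of all lengths. For single-antenna networks we also allow global channel knowledge. The static $M$-user interference channel with random phases has capacity $\log(1+\mathrm{SNR}/(1+(M-1)\mathrm{INR}))+o(1)$ per user, uniformly over bounded INR. Hence interference alignment cannot give linear capacity scaling at fixed SNR. The main tool is an entropic central limit theorem with no dimension-dependent constant.

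## I. Introduction

Random matrix theory predicts the rates of linear precoders in large multi-antenna systems. Nadeem, Kammoun, Debbah and Alouini [1] carried out this analysis for RZF in one cell under the double scattering model of [2], and asked how many users can benefit from a large array at the same time. Multi-cell studies such as [3], [4] also fix the precoder and count all interference as noise.

These results are lower bounds on capacity, and there is reason to suspect them of being loose. Interference alignment gives $M$ interfering links a total of $M/2$ degrees of freedom [5], even for constant gains [6]. With time-varying uniform phases, every link can achieve $\frac12\log(1+2\,\mathrm{SNR})$ however many links there are [7]. To decide whether the limits found for RZF belong to the precoder or to the network, one needs a converse.

### A. Related Literature

Large-system optimization within the class of linear precoders is treated in [8]–[10]. The notion of effective interference that appears in our formula is due to Tse and Hanly [11], who studied linear receivers.

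Treating interference as noise is known to achieve the sum capacity when the interference is below a threshold [12]. It is within $\log(3M)$ per user of capacity when each direct link dominates its cross links in a suitable sense [13]. Neither result gives a vanishing gap at an arbitrary level of total interference.

Whether alignment over constant channels helps outside the very high SNR regime is raised as an open question in [14]. Its scaling in $M$ at fixed power is studied in [15], where the converse covers single-symbol phase alignment only. For the time-varying counterpart, upper bounds come from matching users into bottleneck pairs [16].

The error terms of the high-dimensional entropic central limit theorems in [17], [18] grow too fast with the dimension for our purpose. In a converse the dimension is the blocklength, which tends to infinity before the number of interferers does.

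### B. Main Contributions

Theorem 1 gives the limiting capacity of the multi-cell downlink and shows that RZF attains it. Theorem 2 bounds the loss of Gaussian signalling in an arbitrary single-antenna interference channel, and the bound vanishes when a bounded total interference is spread over many links. Theorem 3 gives the capacity per user of the static random-phase interference channel and rules out linear scaling. To our knowledge all three are new.

Theorem 1 assumes exact local channel knowledge, uncorrelated base station antennas and identically distributed cross links. It does not cover a network in which a few neighbours cause most of the interference.

### C. Outline and Notation

Section II describes the model, Section III states the results, and Section IV concludes. The main proofs are in the appendices.

Logarithms are natural. We identify $\mathbb C^n$ with $\mathbb R^d$, $d=2n$, so covariance matrices are real and improper signals are allowed. The matrix $J$ is multiplication by $i$, and $\Pi(A)=(A-JAJ)/2$ is the part of $A$ that commutes with $J$. For $h\in\mathbb C^N$, $L(h)$ is the map $X\mapsto h^HX$ from $\mathbb C^{N\times n}$ to $\mathbb C^n$, viewed as a real $d\times Nd$ matrix. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_p$ for Schatten norms. Finally, $\mathrm{mmse}(A|U)=\mathbb E|A-\mathbb E[A|U]|^2$.

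## II. System Model

There are $M$ cells. Each has a base station (BS) with $N$ antennas and $K\ge1$ single-antenna users. User $k\in\{1,\dots,MK\}$ is served by BS $j(k)$.

### A. Transmission Model

The channels are constant during a codeword. Over $n$ channel uses, user $k$ receives
$$Y_k=\sum_{j=1}^M h_{kj}^HX_j+Z_k,\qquad Z_k\sim\mathcal{CN}(0,I_n).$$
The signal $X_j\in\mathbb C^{N\times n}$ satisfies $\mathbb E|X_j|^2\le nKP$, where the average includes the channel.

### B. Double Scattering Channel Model

Each link has its own $S$ scatterers:
$$h_{kj}=(NS)^{-1/2}F_{kj}\bar S^{1/2}f_{kj}.$$
Here $F_{kj}\in\mathbb C^{N\times S}$ and $f_{kj}\in\mathbb C^S$ are independent and standard complex Gaussian. The scatterer correlation matrix $\bar S$ absorbs the path loss, and $(S,\bar S)$ may differ between direct and cross links. This is the model of [1] with groups of one user and uncorrelated BS antennas. Conditioning on $f_{kj}$ gives
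$$h_{kj}=\sqrt{\gamma_{kj}}\,w_{kj},\qquad w_{kj}\sim\mathcal{CN}(0,I_N/N),\tag{1}$$
where $\gamma_{kj}=f_{kj}^H\bar Sf_{kj}/S$ is independent of $w_{kj}$. Only (1) is used below, so Rayleigh fading and random shadowing are also covered. We write $a_k=\gamma_{k\,j(k)}$ for the direct gains.

### C. Channel Knowledge

BS $j$ knows its outgoing channels $H_j=(\gamma_{kj},w_{kj})_k$, as uplink pilots would provide in a reciprocal system. All nodes know $\Omega$, which consists of the direct gains and a common random seed. The users know all of $H=(H_j)_j$. The messages $W_k$ are independent, and $X_j$ is an arbitrary, possibly randomized, function of $H_j$, $\Omega$ and the messages of cell $j$.

### D. Achievable Rates

The average sum capacity is
$$C=\sup_{n,\ \text{encoders}}\ \frac1n\sum_k I(W_k;Y_k\mid H,\Omega).$$
By Fano's inequality it bounds the mean sum rate of every reliable scheme, even one whose rates adapt to $H$.

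Weighted RZF sends independent Gaussian symbols along the vectors
$$g_k\propto\Big(I_N+\sum_{l=1}^{MK}\lambda_l\,h_{lj}h_{lj}^H\Big)^{-1}h_{kj},\qquad j=j(k),\tag{2}$$
with weights $\lambda_l\ge0$. With single-user decoding it achieves $\sum_k\mathbb E\log(1+\mathrm{SINR}_k)$.

## III. Main Results

The multi-antenna results use two assumptions.

**A-1.** $M\to\infty$ and $MK/N\to\beta\in(0,\infty)$. The number $K$ may be fixed or may grow.

**A-2.** All gains and directions in (1) are independent. The direct gains are copies of a variable $a$ and the cross gains are copies of a variable $\gamma$. Both laws are fixed and have finite mean.

Define the effective interference function
$$\psi(x)=\mathbb E\,\frac{\gamma x}{1+\gamma x},\qquad x\ge0 .$$

### A. Weak Side Information

A sum of many weak codewords need not resemble Gaussian noise, because components of very low rate can be decoded and removed. We reveal those components through a noisy observation of each codeword.

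Let $e(u)$ be the mean-square error after an observation with SNR $u$. Since $e$ is nonincreasing and nonnegative,
$$\frac1{u_0}\int_{u_1}^{u_1+u_0}\big(e(u)-e(u+\Delta)\big)\,du\le\frac{\Delta}{u_0}\,e(0).\tag{3}$$
So at a typical $u$, a little more SNR teaches almost nothing. This device comes from the pinning and localization arguments of [19]. Lemma 1 shows that it makes the remaining interference Gaussian in entropy.

### B. Two Dimension-Free Lemmas

*Lemma 1:* Let $(A_j,U_j)$ be finitely many independent pairs, with $A_j\in\mathbb R^d$ square integrable. Let $Z\sim\mathcal N(0,\sigma^2I)$ be independent of them. Choose $\tau_j>0$ with $\sum_j\tau_j^2\le1$, and put
$$\delta_j=\mathrm{mmse}(A_j|U_j)-\mathrm{mmse}(A_j|U_j,\,A_j+\sqrt{\tau_j}Z),\qquad \Sigma=\sigma^2I+\sum_j\mathbb E\,\mathrm{Cov}(A_j|U_j).$$
Then
$$h\Big(\sum_jA_j+Z\,\Big|\,(U_j)_j\Big)\ge\frac12\log\det(2\pi e\Sigma)-\frac1{\sigma^2}\sum_j\delta_j .$$

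*Proof:* See Appendix A.

Dividing the noise among the summands would require $\sum_j\tau_j\le1$. The weaker condition $\sum_j\tau_j^2\le1$ is what allows an arbitrary total interference power.

The second lemma is a deterministic equivalent for RZF with matrix weights. The weights may have any size and need not commute.

*Lemma 2:* Assume A-1, let $\gamma$ be bounded, and fix $\mu>0$. Let $L_1,\dots,L_{MK}$ be the maps of independent cross channels. Let $L_0$ stack $K$ further independent maps $L_{0,l}=L(w_l)$, with $w_l\sim\mathcal{CN}(0,I_N/N)$. For deterministic $d\times d$ matrices $0\preceq\Lambda_k\preceq I/\mu$ and a set $\mathcal K$ of at most $K$ indices, define
$$T_{\mathcal K}=\Big(I+\sum_{k\notin\mathcal K}L_k^T\Lambda_kL_k\Big)^{-1},\qquad G=\mathbb E\big[L_{0,1}T_\emptyset L_{0,1}^T\big],\qquad \Xi_k=G^{1/2}\Lambda_kG^{1/2}.$$
Then $GJ=JG$. For large $M$, $g_0I\preceq G\preceq I$ with $g_0=(1+2\beta\,\mathbb E\gamma/\mu)^{-1}$. The following hold uniformly in $n$, $(\Lambda_k)$ and $\mathcal K$.

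(a) $\mathbb E\|L_0T_{\mathcal K}L_0^T-I_K\otimes G\|_2^2=o(Kd)$.

(b) For $k\notin\mathcal K$ one can write $L_kT_{\mathcal K}L_0^T=b_k'+b_k''$, with $\|b_k'\|^2\le M^{-7/8}$ and $\sum_k\mathbb E\|b_k''\|_2^2=o(Kd)$.

(c) $\big\|I-G-N^{-1}\sum_k\Pi(\psi(\Xi_k))\big\|_1=o(d)$.

*Proof:* See Appendix B.

### C. Deterministic Approximation of the Capacity

Define
$$c_0(P)=\sup\Big\{\mathbb E\log(1+ax):\ \mathbb E\Big[\frac xP+\beta\psi(x)\Big]\le1\Big\},\tag{4}$$
where $x\ge0$ ranges over random variables jointly distributed with $a$. Let $c$ be the least concave majorant of $c_0$.

*Theorem 1:* Under A-1 and A-2, for every $P>0$,
$$\frac{C}{MK}\longrightarrow c(P).$$
Weighted RZF with power control and time sharing achieves this limit.

*Proof:* The converse is in Appendix C and the direct part is in Appendix D.

In (4), $ax$ is a user's SINR. The term $x/P$ is its cost in power, and $\beta\psi(x)$ is the cost in antennas of protecting it from the other cells.

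*Corollary 1:* If $a=\gamma=1$, then $c_0(P)=\sup_{0<\theta\le1}\theta\log(1+x_\theta)$, where $x_\theta$ solves $\theta\big(x/P+\beta x/(1+x)\big)=1$. Thus unweighted RZF on a scheduled fraction of the users, with time sharing, is asymptotically optimal.

*Proof:* The derivative of $\log(1+x)$ with respect to the cost $x/P+\beta x/(1+x)$ is $\big((1+x)/P+\beta/(1+x)\big)^{-1}$, which is unimodal. The rate is therefore convex and then concave in the cost. Its concave envelope mixes $x=0$ with one positive value. ∎

*Corollary 2:* If $a,\gamma>0$ almost surely, then $c(P)/\log P\to\min(1,1/\beta)$ as $P\to\infty$.

*Proof:* For $\theta<\min(1,1/\beta)$, take $x=(1-\beta\theta)P$ with probability $\theta$ and $x=0$ otherwise. This gives the lower bound. Conversely, (4) forces $\Pr(x>t)\le\pi_t:=\min\{1,1/(\beta\psi(t))\}$ and $\mathbb Ex\le P$. Hence
$$c_0(P)\le\mathbb E\log(1+a)+\log(1+t)+\pi_t\log(1+P/\pi_t).$$
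The right side is concave in $P$, so it also bounds $c$. Let $P\to\infty$ and then $t\to\infty$. ∎

So when the network grows before the SNR does, its total multiplexing gain is $\min(MK,N)$ to first order. All $M$ base stations together support only as many full-rate streams as one of them has antennas.

### D. Single-Antenna Networks with Global Channel Knowledge

Now let $N=K=1$. The gains $h_{kj}\in\mathbb C$ are fixed and known to every node, and each transmitter has unit average power. This is the standard Gaussian interference channel. A *Gaussian scheme* uses independent Gaussian inputs, with arbitrary real covariances over a finite block, and treats interference as noise. Put
$$\kappa=\Big(\max_j\sum_{k\ne j}|h_{kj}|^2\Big)\Big(\max_k\sum_{j\ne k}|h_{kj}|^4\Big)^{1/2}.$$

*Theorem 2:* For every achievable rate vector $(R_k)$ and every $\varepsilon>0$, some Gaussian scheme has rates $(R_k^G)$ with
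$$\frac1M\sum_k(R_k-R_k^G)_+\le4\sqrt\kappa+\varepsilon .$$

*Proof:* See Appendix E.

The bound does not involve the direct gains. If every cross link has $|h_{kj}|^2\le\lambda/M$, then $4\sqrt\kappa\le4\lambda M^{-1/4}$.

*Theorem 3:* Let $h_{kk}=\sqrt{\mathrm{SNR}}$ and $h_{kj}=\sqrt{\mathrm{INR}}\,e^{i\theta_{kj}}$ for $j\neq k$, with independent uniform phases drawn once. Let $C_M$ be the sum capacity. For every $\mathrm{SNR}>0$ and $I_0<\infty$,
$$\sup_{0\le\mathrm{INR}\le I_0}\mathbb E\left|\frac{C_M}{M}-\log\Big(1+\frac{\mathrm{SNR}}{1+(M-1)\,\mathrm{INR}}\Big)\right|\longrightarrow0 .$$
For fixed $\mathrm{INR}>0$, $\mathbb E\,C_M=O\big(M(\log M)^{-1/3}\big)$.

*Proof:* See Appendix F.

The linear scaling of [7] therefore depends on time variation. No code reproduces it on a static channel.

## IV. Conclusion

When interference comes from many cells, weighted RZF with single-user decoding achieves the limiting sum capacity per user under local channel knowledge. In static single-antenna networks with random phases, treating interference as noise is asymptotically optimal per user even with global knowledge.

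We have not determined whether global knowledge helps under A-1, and we have not treated antenna correlation or estimation errors. For fixed INR, Theorem 3 proves sublinear growth but leaves the exact order open.

## Appendix A: Proof of Lemma 1

We show that the score of the sum is nearly linear, in the spirit of the projection method of [20]. Subtracting conditional means, assume $\mathbb E[A_j|U_j]=0$. Put $U=(U_j)_j$, $V=\sum_jA_j+Z$ and
$$\rho=-\nabla\log p(V|U)=\sigma^{-2}\,\mathbb E[Z|V,U].$$

With independent copies $Z_j'$ of $Z$, define $Z_j=\tau_jZ+\sqrt{\tau_j(1-\tau_j)}\,Z_j'$. Then $Z_j\sim\mathcal N(0,\tau_j\sigma^2I)$, and $Z_j$ is independent of $Z-Z_j$. Let $\hat A_j=\mathbb E[A_j|U_j,A_j+Z_j]$, and let $E_j$ be the covariance of $A_j-\hat A_j$. Then $\mathbb E|\hat A_j|^2=\delta_j$.

Since $A_j-\hat A_j$ is orthogonal to $A_j+Z_j$, we have $\mathbb E[\hat A_jZ_j^T]=E_j$. Hence
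$$D_j=\hat A_j-\frac{E_jZ_j}{\tau_j\sigma^2}$$
is orthogonal to all affine functions of $Z_j$, and $\mathbb E|D_j|^2\le\delta_j$.

The pair $(V,U)$ is a function of $(U_j,A_j+Z_j)$ and of variables independent of $(A_j,U_j,Z_j)$. Therefore $\mathbb E[\hat A_j|V,U]=\mathbb E[A_j|V,U]$. Also $\mathbb E[Z_j|V,U]=\tau_j\sigma^2\rho$. Summing over $j$,
$$\mathbb E\Big[\sum_jD_j\,\Big|\,V,U\Big]=V-\Sigma'\rho,\qquad\Sigma'=\sigma^2I+\sum_jE_j.\tag{5}$$

In (5) we may replace $D_j$ by $\bar D_j=\mathbb E[D_j|A_j,U_j,Z]$. Let $f_j=\mathbb E[D_j|Z]$. Given $Z$, the variables $\bar D_j-f_j$ are independent and centered, so
$$\mathbb E\Big|\sum_j\bar D_j\Big|^2\le\sum_j\delta_j+\mathbb E\Big|\sum_jf_j\Big|^2 .$$

Now $f_j=\mathbb E\big[\,\mathbb E[D_j|Z_j]\,\big|\,Z\big]$, and $\mathbb E[D_j|Z_j]$ has no Hermite components of degree 0 or 1. The correlation between $Z_j$ and $Z$ is $\sqrt{\tau_j}$. By Mehler's formula, conditioning on $Z$ multiplies the norm of the degree-$m$ component by $\tau_j^{m/2}$. Thus $\mathbb E|f_j|^2\le\tau_j^2\delta_j$, and
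$$\mathbb E\Big|\sum_jf_j\Big|^2\le\Big(\sum_j\tau_j\sqrt{\delta_j}\Big)^2\le\sum_j\delta_j .$$
It follows that $\mathbb E|V-\Sigma'\rho|^2\le2\sum_j\delta_j$.

The Gaussian logarithmic Sobolev inequality [21], applied for each value of $U$, gives
$$\mathbb E\,D\big(P_{V|U}\,\|\,\mathcal N(0,\Sigma')\big)\le\tfrac12\mathbb E\big|\Sigma'^{-1/2}(V-\Sigma'\rho)\big|^2\le\sigma^{-2}\sum_j\delta_j .$$
Replacing $\Sigma'$ by the true covariance $\Sigma$ cannot increase the left side, and turns it into $\frac12\log\det(2\pi e\Sigma)-h(V|U)$. ∎

## Appendix B: Proof of Lemma 2

### A. Preliminaries

For a deterministic matrix $Y$, let $\mathcal P(Y)=\mathbb E[L_{0,1}YL_{0,1}^T]$. Phase invariance shows that $\mathcal P(Y)$ commutes with $J$. Direct computation gives $\mathcal P(I)=I$ and
$$\mathbb E[L_{0,1}^TAL_{0,1}]=N^{-1}I_N\otimes\Pi(A).\tag{6}$$
By duality, $\|\mathcal P(Y)\|_1\le\|Y\|_1/N$. If $A$ commutes with $J$, then $\mathcal P((I_N\otimes A)Y)=A\,\mathcal P(Y)$.

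We have $G=\mathbb E\,\mathcal P(T_\emptyset)$. The bounds on $G$ follow from $T_\emptyset\preceq I$, from (6), and from operator convexity of the inverse. The matrix $T_{\mathcal K}-T_\emptyset$ lies between $0$ and $I$ and has rank at most $Kd$. Hence
$$0\preceq\mathbb E\,\mathcal P(T_{\mathcal K})-G\preceq I,\qquad\|\mathbb E\,\mathcal P(T_{\mathcal K})-G\|_1\le Kd/N=o(d).\tag{7}$$

### B. Parts (a) and (b)

By (6), each off-diagonal block of $L_0T_{\mathcal K}L_0^T$ has mean squared Frobenius norm at most $d/N$. These blocks contribute at most $K^2d/N=o(Kd)$. In view of (7), part (a) reduces to showing that a diagonal block has variance $o(d)$.

For (b), let $b_k'$ be the Frobenius projection of $L_kT_{\mathcal K}L_0^T$ onto the spectral ball of radius $M^{-7/16}$.

*Reduction to polynomials.* Put $B=\sum_{k\notin\mathcal K}L_k^T\Lambda_kL_k$. The norms of $B$, of $L_0$ and of the stack of all $L_k$ are controlled, independently of $n$, by the norm of the Gaussian matrix of all directions. That norm has bounded moments, and it is bounded outside an event of exponentially small probability.

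Given $\delta>0$, choose a polynomial $p$ within $\delta$ of $1/(1+t)$ on the resulting bounded interval. Replace $T_{\mathcal K}$ by $p(B)$. The mean squared Frobenius error is $(O(\delta^2)+o(1))d$ for a diagonal block. It is $(O(\delta^2)+o(1))Kd$ for the stack of the matrices in (b), which has $Kd$ columns. Since $\delta$ is arbitrary, it suffices to treat $p(B)$.

*Comparison with a scalar model.* Let $\xi$ collect the real and imaginary parts of all channel entries. By (1), monomials $\xi^\alpha$ have nonnegative means and nonnegative pairwise covariances. Say that a $d\times d$ matrix polynomial $F=\sum_\alpha F_\alpha\xi^\alpha$ is *dominated* by $f=\sum_\alpha f_\alpha\xi^\alpha$ if $\|F_\alpha\|\le f_\alpha$ for all $\alpha$. Domination is preserved by sums, products and transposes. Expanding in monomials gives
$$\mathbb E\|F-\mathbb EF\|_2^2\le d\operatorname{Var}f,\qquad\mathbb E\|F\|_4^4\le d\,\mathbb Ef^4.\tag{8}$$

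The matrix $L(h)L(h')^T$ is multiplication by $h^Hh'$. It is dominated by $\eta^T\eta'$, where $\eta=\operatorname{Re}h+\operatorname{Im}h$ and $\eta'$ is defined likewise. Therefore $L(h)B^mL(h')^T$ is dominated by $\mu^{-m}\eta^TB_0^m\eta'$, where $B_0=\sum_{k\notin\mathcal K}\eta_k\eta_k^T$.

Let $\eta_0\sim\mathcal N(0,I_N/N)$ correspond to a block of $L_0$. It is independent of $B_0$. Given $B_0$, the variance of $\eta_0^TB_0^m\eta_0$ is at most $2\|B_0\|^{2m}/N$. Deleting one summand changes $\operatorname{tr}B_0^m$ by at most $\|B_0\|^m$, so the Efron–Stein inequality gives $\operatorname{Var}(N^{-1}\operatorname{tr}B_0^m)=O(1/N)$. With (8), this proves (a).

Next, $\mathbb E(\eta_k^TB_0^m\eta_0)^4=3N^{-2}\,\mathbb E|B_0^m\eta_k|^4=O(N^{-2})$. Let $b=L_kp(B)L_0^T$, with blocks $F_1,\dots,F_K$. Then $bb^T=\sum_lF_lF_l^T$, so (8) and the triangle inequality give
$$\mathbb E\|b\|_4^4=O(dK^2/N^2)=O(d/M^2).$$
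The squared Frobenius distance from $b$ to the spectral ball is at most $M^{7/8}\|b\|_4^4$. Summing over at most $MK$ indices gives $O(KdM^{-1/8})$, which proves (b).

### C. Part (c)

For $Y\succeq0$, put $\Phi_k(Y)=\Lambda_k(I+Y\Lambda_k)^{-1}$. Then $\|\Phi_k(Y)\|\le1/\mu$ and $\Phi_k(Y)-\Phi_k(Y')=\Phi_k(Y)(Y'-Y)\Phi_k(Y')$. With $T_k=T_{\{k\}}$, the resolvent identity gives
$$I=T_\emptyset+\sum_kL_k^T\,\Phi_k(L_kT_kL_k^T)\,L_kT_k .$$
Apply $\mathbb E\,\mathcal P$ to both sides.

Let $\gamma_k$ be the gain of $L_k$. The diagonal-block estimate in (a) gives $\mathbb E\|L_kT_kL_k^T-\gamma_kG\|_2^2=o(d)$. Replacing the argument of $\Phi_k$ by $\gamma_kG$ therefore costs $o(d/N)$ in trace norm for each $k$. Using (6) and (7), we obtain
$$\Big\|I-G-\frac1N\sum_k\Pi\big(\mathbb E[\gamma\Phi_k(\gamma G)]\big)\,G\Big\|_1=o(d).$$
Finally, $G^{1/2}\,\mathbb E[\gamma\Phi_k(\gamma G)]\,G^{1/2}=\psi(\Xi_k)$. Conjugating by $G^{1/2}$, which commutes with $J$ and is well conditioned, proves (c). ∎

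## Appendix C: Converse Part of Theorem 1

Let $\Psi(\mu)=\sup_{P'>0}\{c_0(P')-\mu P'\}$. Then $\Psi\ge0$ and $c(P)=\inf_{\mu>0}\{\mu P+\Psi(\mu)\}$. By (4),
$$\mathbb E\log(1+ax)-\frac{\mu\,\mathbb Ex}{1-\beta\,\mathbb E\psi(x)}\le\Psi(\mu)\quad\text{whenever }\beta\,\mathbb E\psi(x)<1.\tag{9}$$
Fix $\mu,\varepsilon,\Gamma>0$. All error terms below are uniform in $n$ and in the code. Constants in $O(\cdot)$ do not depend on $\varepsilon$.

### A. Truncation

Given $(H,\Omega)$, the signals of different cells are independent. Deleting a cross link therefore cannot reduce any user's mutual information. Delete every cross link whose gain exceeds $\Gamma$.

Also silence BS $j$ whenever the matrix $(w_{kj})_k$ has norm above $2+\sqrt\beta$. This event has exponentially small probability in $N$. Silencing does not hurt the other cells. By $\log(1+t)\le\sqrt t$ and Cauchy–Schwarz, it costs each user of cell $j$ only $o(n)$.

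Now condition on $\Omega$, and put $\mathcal E=\sum_j\mathbb E|X_j|^2$. For $j\ne j(k)$, let $A_{kj}=h_{kj}^HX_j$. Let $s_j\in\mathbb R^{Kd}$ stack the signals $w_{kj}^HX_j$ of the users of cell $j$. After truncation,
$$\mathbb E|s_j|^2+\sum_{k:\,j(k)\ne j}\mathbb E|A_{kj}|^2=O(\mathbb E|X_j|^2).\tag{10}$$

### B. Reduction to Covariances

With fresh standard Gaussian noises, define
$$U_{kj}=(H_j,\ \sqrt u\,A_{kj}+Z_{kj}),\qquad O_j=s_j+\varepsilon^{-1/2}Z_j' .$$
Let $r_j=s_j-\mathbb E[s_j|H_j,O_j]$, and let $S_k$ be the covariance of the block of $r_{j(k)}$ that belongs to user $k$. Put
$$Q_{kj}=\mathbb E\,\mathrm{Cov}(A_{kj}|U_{kj}),\qquad\Sigma_k=\tfrac12I+\sum_{j\ne j(k)}Q_{kj}.$$

Because channel knowledge is local, the pairs $(A_{kj},U_{kj})$ are independent across $j$. Apply Lemma 1 to the interference plus noise at user $k$, with $\sigma^2=\frac12$ and $\tau_j=M^{-1/2}$. The extra observation in the lemma raises $u$ by $2\sqrt M$. By (3) and (10), there is $u\le M^{3/4}$ for which the errors of all users add up to $O(M^{-1/4}\mathcal E)$.

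Give user $k$ the variables $O_{j(k)}$ and $(U_{kj})_{j\neq j(k)}$. The latter are independent of its own cell. Since the messages are independent, the former costs
$$\sum_{k:\,j(k)=j}I(W_k;O_j|H)\le I(s_j;O_j|H)\le\tfrac\varepsilon2\,\mathbb E|s_j|^2 .$$
The conditional entropy of $Y_k$ is at most $\frac12\log\det\big(2\pi e(\Sigma_k+a_kS_k)\big)$. Hence
$$\sum_kI(W_k;Y_k|H)\le\frac12\sum_k\log\det(I+a_k\Sigma_k^{-1}S_k)+O(\varepsilon+M^{-1/4})\,\mathcal E.\tag{11}$$

### C. Choice of the Weights

We use the channel flipping that underlies uplink–downlink duality [22]. For $G\succ0$,
$$\max_{S\succeq0}\Big\{\tfrac12\log\det(I+a_k\Sigma_k^{-1}S)-\mu\operatorname{tr}G^{-1}S\Big\}=\max_{\Lambda\succeq0}\Big\{\tfrac12\log\det(I+a_kG\Lambda)-\mu\operatorname{tr}\Sigma_k\Lambda\Big\},$$
because both sides are water-filling problems over the same eigenvalues. The right side is maximized by
$$\Lambda=\Sigma_k^{-1/2}f\big(a_k\Sigma_k^{-1/2}G\Sigma_k^{-1/2}\big)\Sigma_k^{-1/2},\qquad f(t)=\Big(\frac1{2\mu}-\frac1t\Big)_+,\quad f(0)=0.$$
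This matrix is continuous in $G$ and lies between $0$ and $I/\mu$.

The matrix $G$ of Lemma 2, for the truncated gains, is continuous in $(\Lambda_k)$. By Brouwer's theorem there are weights $(\Lambda_k)$ that are the maximizers for their own $G$. They depend on $\Omega$ and on the code, but not on the remaining channel randomness. For these weights, the sum on the right of (11) is at most
$$\frac12\sum_k\big[\log\det(I+a_k\Xi_k)-\mu\operatorname{tr}\Lambda_k\big]+\mu\sum_k\Big[\operatorname{tr}G^{-1}S_k-\sum_{j\ne j(k)}\operatorname{tr}\Lambda_kQ_{kj}\Big].\tag{12}$$

### D. The Second Sum in (12)

We claim that for each $j$,
$$\sigma_j:=\sum_{k:\,j(k)=j}\operatorname{tr}G^{-1}S_k\le\mathbb E|X_j|^2+\sum_{k:\,j(k)\ne j}\operatorname{tr}\Lambda_kQ_{kj}+o(Kd+\mathbb E|X_j|^2).\tag{13}$$

Drop the index $j$. Use Lemma 2 with the channels of this BS and with $\mathcal K$ its own users, so that $s=L_0X$ and $A_k=L_kX$. Sums below run over $k\notin\mathcal K$. Put
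$$\zeta=(I_K\otimes G^{-1})r,\qquad v=T_{\mathcal K}L_0^T\zeta,\qquad\hat A_k=\mathbb E[A_k|U_k].$$
The definition of $T_{\mathcal K}$ gives
$$\zeta^Ts=v^TX+\sum_k(L_kv)^T\Lambda_kA_k,\qquad|v|^2+\sum_k(L_kv)^T\Lambda_kL_kv=\zeta^TL_0T_{\mathcal K}L_0^T\zeta .$$

Split $A_k$ into $\hat A_k$ and $A_k-\hat A_k$. Apply $2p^Tq\le|p|^2+|q|^2$ to $v^TX$ and, in the $\Lambda_k$ inner product, to the terms containing $A_k-\hat A_k$. Since $\mathbb E\,\zeta^Ts=\mathbb E\,\zeta^T(I_K\otimes G)\zeta=\sigma_j$, we get
$$\sigma_j\le\mathbb E|X|^2+\sum_k\operatorname{tr}\Lambda_kQ_k+\mathbb E\,\zeta^T\big(L_0T_{\mathcal K}L_0^T-I_K\otimes G\big)\zeta+2\sum_k\mathbb E\big[((b_k'+b_k'')\zeta)^T\Lambda_k\hat A_k\big].\tag{14}$$

It remains to bound the last two terms. We have $r=-\varepsilon^{-1/2}(Z'-\mathbb E[Z'|H,O])$. The Cauchy–Schwarz and Jensen inequalities then give
$$\mathbb E[e^{y^T\zeta}|H]\le e^{\nu|y|^2/2}\quad\text{for all }y,\qquad\nu=4/(\varepsilon g_0^2).$$
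In particular, $\mathbb E[\zeta\zeta^T|H]\preceq\nu I$. By Lemma 2(a), the third term in (14) is $o(Kd)$. By Lemma 2(b), $\sum_k\mathbb E|b_k''\zeta|^2=o(Kd)$.

In the term containing $b_k'$, we may replace $\zeta$ by $\hat\zeta_k=\mathbb E[\zeta|U_k]$. The Donsker–Varadhan inequality and the exponential bound above give
$$\mathbb E|\hat\zeta_k|^2\le2\nu\,I(\zeta;U_k|H)\le2\nu\,I(A_k;U_k|H)\le\nu u\,\mathbb E|A_k|^2 .$$
Since $u\le M^{3/4}$, (10) yields $\sum_k\mathbb E|b_k'\hat\zeta_k|^2=O(\nu M^{-1/8}\,\mathbb E|X|^2)$. Also $\sum_k\mathbb E|\Lambda_k\hat A_k|^2=O(\mathbb E|X|^2)$. Cauchy–Schwarz now proves (13).

Summing over $j$, the second term of (12) is at most $\mu\mathcal E+o(nMK+\mathcal E)$.

### E. The First Sum in (12)

Since $G$ commutes with $J$, it has an orthonormal eigenbasis $e_1,Je_1,\dots,e_n,Je_n$, with eigenvalues $g_1,\dots,g_n\ge g_0$.

Let $\mathbb E_t$ denote expectation in the following experiment. Choose $k$ uniformly and set $a=a_k$. Then draw $x$ from the average of the spectral measures of $\Xi_k$ at $e_t$ and at $Je_t$. Note that $0\le x\le1/\mu$. Since $\operatorname{tr}\Lambda_k=\operatorname{tr}G^{-1}\Xi_k$, the first term of (12) equals
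$$MK\sum_{t=1}^n\big[\mathbb E_t\log(1+ax)-\mu\,\mathbb E_tx/g_t\big].\tag{15}$$

Put $\epsilon_t=|1-g_t-\beta\,\mathbb E_t\psi(x)|$, with the untruncated $\psi$. Truncation changes $\psi$ by at most $\Pr(\gamma>\Gamma)$, so Lemma 2(c) gives
$$\frac1n\sum_t\epsilon_t\le\beta\Pr(\gamma>\Gamma)+o(1).$$

Let $\bar a$ be the average of the $a_k$. Let $\omega$ be the $L^1$ Wasserstein distance between their empirical law and the law of $a$.

- If $\epsilon_t\le g_0/2$, couple these two laws optimally and apply (9). The bracket in (15) is then at most $\Psi(\mu)+2\epsilon_t/g_0^2+\omega/\mu$.
- Otherwise the bracket is at most $\bar a/\mu\le2\epsilon_t\bar a/(\mu g_0)$.

Now average over $\Omega$, using $\mathbb E\mathcal E\le nMKP$, $\mathbb E\bar a=\mathbb Ea$ and $\mathbb E\omega\to0$. We may define $g_0$ with the untruncated mean $\mathbb E\gamma$, so that it does not depend on $\Gamma$. We obtain
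$$\limsup\frac{C}{MK}\le\mu P+\Psi(\mu)+O(\varepsilon P)+\Big(\frac2{g_0^2}+\frac{2\,\mathbb Ea}{\mu g_0}\Big)\beta\Pr(\gamma>\Gamma).$$
Let $\varepsilon\to0$, then let $\Gamma\to\infty$, and minimize over $\mu$. ∎

## Appendix D: Direct Part of Theorem 1

This is a large-system calculation of the type in [8]–[11]. Take $x$ feasible in (4). By monotone convergence we may assume that $x$ is bounded, and we may assume $\mathbb Ex>0$. Define the scalars
$$G=1-\beta\,\mathbb E\psi(x),\qquad P'=\frac{\mathbb Ex}G\le P,\qquad G'=\frac{G^2}{G+\beta\,\mathbb E[x\psi'(x)]}.$$
Use the seed to make the pairs $(a_k,x_k)$ independent copies of $(a,x)$. Choose weights and symbol powers
$$\lambda_k=x_k/G,\qquad p_k=x_k\big(1+\beta P'\psi'(x_k)\big)/G^2 .$$
The powers are bounded, and $G'\,\mathbb Ep_k=P'$. Let $T_{jk}$ be the inverse in (2) with user $k$ omitted, and take $g_k=T_{jk}w_{kj}$. By the matrix inversion lemma, $g_k$ has the direction (2).

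The terms of a BS's own cell have rank $K=o(N)$ and do not affect the limiting spectrum. By the theorem of Silverstein and Bai [23], for $z>0$,
$$N^{-1}\operatorname{tr}\Big(zI+\sum_l\lambda_lh_{lj}h_{lj}^H\Big)^{-1}\to m(z)$$
in probability, where $m(z)$ is the unique positive solution of $zm+\beta\,\mathbb E\psi(xm/G)=1$. We have $m(1)=G$ and $-m'(1)=G'$. By convexity in $z$ and rank-one perturbation, $N^{-1}\operatorname{tr}T_{jk}\to G$ and $N^{-1}\operatorname{tr}T_{jk}^2\to G'$.

Concentration of Gaussian quadratic forms and dominated convergence give the following.

1. The mean transmit power per user tends to $G'\,\mathbb Ep_k=P'$.
2. Given $(a_k,x_k)$, the useful power at user $k$ tends to $a_kp_kG^2$ in probability.
3. Given $(a_k,x_k)$, the mean intra-cell interference is $O(a_kK/N)=o(1)$.
4. For a user $l$ of another cell $j$, removing user $k$ from $T_{jl}$ gives
$$N\,\mathbb E\big[p_l|h_{kj}^Hg_l|^2\,\big|\,a_k,x_k\big]\to P'\,\mathbb E_\gamma\frac{\gamma}{(1+\gamma x_k)^2}=P'\psi'(x_k).$$

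The mean interference at user $k$ therefore tends to $\beta P'\psi'(x_k)$. The rate is convex in the interference, so Jensen's inequality and Fatou's lemma give
$$\liminf\mathbb E\log(1+\mathrm{SINR}_k)\ge\mathbb E\log\Big(1+\frac{a_kp_kG^2}{1+\beta P'\psi'(x_k)}\Big)=\mathbb E\log(1+ax).$$
Scaling all powers by $1-o(1)$ meets the power constraint. Thus $c_0(P)$ is achievable, and time sharing achieves $c(P)$. ∎

## Appendix E: Proof of Theorem 2

Assume $\kappa>0$, since otherwise there is no interference. Let $\ell=(\max_k\sum_{j\neq k}|h_{kj}|^4)^{1/2}$.

Take a code of length $n$. Let $U_j$ be $X_j$ observed in $\mathcal{CN}(0,I/u)$ noise, and put $E_j=\mathbb E\,\mathrm{Cov}(X_j|U_j)$ and $e_j(u)=\operatorname{tr}E_j\le n$. Let $(R_k^G)$ be the rates of the Gaussian scheme with covariances $(E_j)$.

Apply Lemma 1 at receiver $k$, over its nonzero cross links, with $\sigma^2=\frac12$ and $\tau_j=|h_{kj}|^2/\ell$. The extra observation raises $u$ by $\ell$. Give the receiver all the $U_j$, which costs $I(X_k;U_k)\le nu$. Bound the conditional entropy of $Y_k$ by that of a Gaussian vector. This gives
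$$I(X_k;Y_k)\le nu+nR_k^G+2\sum_{j\ne k}|h_{kj}|^2\big(e_j(u)-e_j(u+\ell)\big).$$
By (3), for some $u\in[\sqrt\kappa,2\sqrt\kappa]$ the last terms sum over $k$ to at most $2nM\sqrt\kappa$. Fano's inequality completes the proof. ∎

The covariances obtained also satisfy $E_j\preceq I/(2u)$, and hence $\|E_j\|_2^2\le n/(2\sqrt\kappa)$.

## Appendix F: Proof of Theorem 3

Treating interference as noise achieves the stated rate, so only an upper bound on $\mathbb E\,C_M$ is needed. Passing to subsequences leaves three cases.

### A. Bounded Total Interference

Suppose that $\lambda=M\cdot\mathrm{INR}$ is positive and bounded. Then $\sqrt\kappa=(M-1)^{3/4}\,\mathrm{INR}=O(M^{-1/4})$. Take the covariances of Appendix E, and write $E_j^+=\Pi(E_j)$ and $E_j^-=E_j-E_j^+$. The interference covariance at receiver $k$ is
$$Q_k=\mathrm{INR}\sum_{j\ne k}\big(E_j^++e^{2\theta_{kj}J}E_j^-\big).$$

Let $\bar E=M^{-1}\sum_jE_j^+$. Let $\Theta$ be the matrix with entries $e^{2i\theta_{kj}}$ and zero diagonal. Left multiplication by $J$ makes the real $d\times d$ matrices a complex Hilbert space, so
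$$\frac1M\sum_k\|Q_k-\lambda\bar E\|_2^2\le\mathrm{INR}^2\,(\|\Theta\|^2+1)\,\frac n{2\sqrt\kappa}.$$
Since $\mathbb E\|\Theta\|_4^4\le2M^3$, the right side divided by $n$ has mean $O(M^{-1/4})$, and it does not depend on the code.

Replacing $Q_k$ by $\lambda\bar E$ changes $nR_k^G$ by at most $2\|Q_k-\lambda\bar E\|_1$. On average this is $o(n)$. Now use concavity of $\log\det$ to average over $k$ and over conjugation by $J$. The eigenvalues $e_t$ of $2\bar E$ have mean at most 1. Up to $o(1)$, the mean rate is therefore at most
$$\frac1d\sum_{t=1}^d\log\Big(1+\frac{\mathrm{SNR}\,e_t}{1+\lambda e_t}\Big)\le\log\Big(1+\frac{\mathrm{SNR}}{1+\lambda}\Big).$$

### B. Weak Links with Unbounded Total Interference

Suppose that $\mathrm{INR}\to0$ and $M\cdot\mathrm{INR}\to\infty$. Fix $\lambda$, and divide all but $o(M)$ users into groups of size $\lceil\lambda/\mathrm{INR}\rceil$. Deleting the links between groups cannot reduce capacity. Part A gives $\limsup\mathbb E\,C_M/M\le\log(1+\mathrm{SNR}/(1+\lambda))$. Let $\lambda\to\infty$.

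### C. Links Bounded Away from Zero

Center and rescale the codewords, so that the direct gains are 1, the powers are at most $\rho=\mathrm{SNR}$, and the cross gains have modulus $g=\sqrt{\mathrm{INR}/\mathrm{SNR}}$. For independent $V$ and $V'$, write $\iota(V|V')=I(V;V+V')$. Adding independent noise to $V'$ cannot increase $\iota$. For independent variables and complex scalars $t_r$, the chain rule and data processing give
$$\iota(V|V')\le\iota(V+V''|V')=\iota(V''|V')+\iota(V|V''+V'),\tag{16}$$
$$\iota\Big(\sum_rt_rV\,\Big|\,\sum_rV_r'\Big)\le\sum_r\iota(t_rV|V_r').\tag{17}$$

Fix an even $q$ with $qg\ge1$. Then $1=\sum_{r=1}^qge^{i\phi_r}$, where half of the $\phi_r$ equal $\arccos(1/(qg))$ and half equal its negative. Put $L=\lfloor(\log M)^{3/4}\rfloor$ and $m=\lfloor\sqrt L\rfloor$.

Choose uniformly at random disjoint sets of users: $B_0$ of size $m$, and $B_1,\dots,B_q$ of size $L$. Choose a further user $k$ uniformly. Let $B=B_1\cup\dots\cup B_q$ and $V=\sum_{j\in B_0}X_j$. For a vector $v$ of unit complex numbers indexed by $B$, define
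$$F(v)=\iota\Big(V\,\Big|\,g\sum_{j\in B}v_jX_j+Z\Big).$$
Let $v^{(k)}=(e^{i\theta_{kj}})_{j\in B}$. Delete all interferers outside $B$ and use (16):
$$I(X_k;Y_k)\le F(v^{(k)})+\iota(X_k|V+Z).\tag{18}$$

For independent inputs to one receiver, the individual mutual informations sum to at most the joint one. By exchangeability of the random choice, the last term of (18) has mean at most $n\log(1+(m+1)\rho)/(m+1)$.

*Fresh phases.* First let $v$ be uniform and independent of the code. Split $Z$ into $q$ independent equal parts $Z_r$. By (16) and (17),
$$F(v)\le\sum_{l\in B_0}\sum_{r=1}^q\iota\Big(ge^{i\phi_r}X_l\,\Big|\,g\sum_{j\in B_r}v_jX_j+Z_r\Big).$$
In the mean, rotation invariance lets us replace $e^{i\phi_r}$ by a fresh uniform phase. Exchangeability then gives
$$\mathbb EF(v)\le nmq\,\frac{\log(1+q(L+1)g^2\rho)}{L+1}.$$

*Actual phases.* The code may depend on the actual phases, so we compare the rows $v^{(k)}$ with a fresh $v$. For $Z\sim\mathcal{CN}(0,I_n)$ independent of $(A,A')$,
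$$|h(A+Z)-h(A'+Z)|\le2\big(n\,\mathbb E|A-A'|^2\big)^{1/2}.$$
This is a form of the Wasserstein continuity of entropy in [24]. Indeed, along the segment from $A$ to $A'$, the derivative of the entropy is, up to sign, the mean inner product of $A'-A$ with the score, and the score has second moment at most $4n$.

Divide each phase circle into $w=\lfloor M^{1/(2qL)}\rfloor$ equal arcs. On each of the $w^{qL}$ resulting boxes, $F$ varies by at most $8\pi ng\sqrt{\rho qL}/w$. Also $0\le F\le n\log(1+m\rho)$.

Given the sets, consider the box frequencies of the rows $v^{(k)}$ of the remaining $M-m-qL$ users. Their total variation distance from the uniform law does not depend on the code. By Cauchy–Schwarz, its mean over the phases is at most $\big(w^{qL}/(M-m-qL)\big)^{1/2}=O(M^{-1/4})$.

Average (18) over the random choice, take the supremum over codes, and then average over the phases. This gives
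$$\frac{\mathbb E\,C_M}M=O\Big(\frac{\log L}{\sqrt L}+\frac{\sqrt L}w+M^{-1/4}\log L\Big)=O\big((\log M)^{-1/3}\big),$$
uniformly for INR in a compact subset of $(0,\infty)$. ∎
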